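\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\epsilon}

\title[The Demailly--Peternell--Schneider conjecture]{On a conjecture of Demailly--Peternell--Schneider: beyond the K\"ahler case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(X,\Delta)\to Y$ be a surjective holomorphic map of normal compact complex spaces, with $(X,\Delta)$ log canonical and $-(K_X+\Delta)$ nef. Fu and Wang showed that $-K_Y$ is pseudo-effective when $X$ and $Y$ are K\"ahler and $Y$ is $\Q$-Gorenstein. We reach the same conclusion assuming only that the very general fibre has a K\"ahler neighbourhood. It also holds if the general fibre is Moishezon, or if $X$ is a pluriclosed manifold and one smooth fibre is K\"ahler. It fails if the fibres are merely assumed to be K\"ahler.
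\end{abstract}

\maketitle

\section{Introduction}

Demailly, Peternell and Schneider \cite[Problem 4.13]{DPS} asked how much positivity of $-K_X$ passes to $-K_Y$ under a surjective map $f:X\to Y$. For a projective log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef and a $\Q$-Gorenstein base, Chen and Zhang \cite{CZ} proved that $-K_Y$ is pseudo-effective; see \cite{EIM} for refinements. Fu, Guo, Song and Wang \cite[Theorem 3.2]{FGSW} treated projective morphisms in Fujiki's class $\mathcal C$, and Fu and Wang \cite{FW} treated all morphisms of compact K\"ahler spaces.

These arguments, like the canonical bundle formula of Hacon and P\u aun \cite{HP}, perturb a nef class by a small ample or K\"ahler class. A general compact complex space has no such class. We show that none is needed. No K\"ahler condition is required on $Y$ or near the special fibres, and the K\"ahler forms near the remaining fibres need not be related to each other.

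\begin{theorem}\label{thm:main}
Let $f:(X,\Delta)\to Y$ be a surjective holomorphic map such that
\begin{itemize}
\item $X$ and $Y$ are normal compact complex spaces,
\item $\Delta\ge0$ is an $\R$-divisor, $K_X+\Delta$ is $\R$-Cartier, and $(X,\Delta)$ is log canonical over a dense Zariski open subset of $Y$,
\item $-(K_X+\Delta)$ is nef,
\item[\rm(K)] a very general point of $Y$ has a neighbourhood $U$ such that $f^{-1}(U)$ is K\"ahler or, more generally, is the image of a K\"ahler space under a proper holomorphic map.
\end{itemize}
Then $-K_Y$ is pseudo-effective.
\end{theorem}

The conclusion means that $-K_{Y_{\rm reg}}$ has a singular metric of semipositive curvature. If $Y$ is $\Q$-Gorenstein, this metric extends to $Y$ by normality, so Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{FW}. In Theorem~\ref{thm:general} we also weaken nefness and allow a twist from the base.

\begin{corollary}\label{cor}
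In Theorem~\ref{thm:main}, condition {\rm(K)} can be replaced by either of the following.
\begin{enumerate}
\item The fibres over a non-meagre subset of $Y$ are Moishezon. This is automatic if $\dim X\le\dim Y+1$.
\item Some resolution $M$ of $X$ has a Hermitian form $\omega$ with $dd^c\omega=0$, and one smooth fibre of $M\to Y$ is K\"ahler.
\end{enumerate}
\end{corollary}

One cannot delete (K), nor replace it by the condition that every fibre be a K\"ahler manifold (Example~\ref{ex}). We do not decide here whether a K\"ahler neighbourhood of a single fibre always suffices, or whether the K\"ahler fibre in (2) is needed.

\subsection{Outline of the proof}
Suppose that $X$ is smooth and $\Delta=0$. Nefness gives volume forms with $\Ric\ge-\eps\omega$, where $\omega$ is Hermitian. A limit of them has $\Ric\ge0$. If it has finite mass near the general fibre, positivity of direct images shows that its push-forward to $Y$ also has $\Ric\ge0$. This step is local on $Y$, and it is the only place where (K) is used.

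In general the limit has infinite mass. We then find a subvariety $W\subsetneq X$, dominating $Y$ and independent of $\eps$, which behaves asymptotically like a minimal log canonical centre. We show that its normalization again carries volume forms with $\Ric\ge-\eps\omega$ and finite mass near the general fibre. They are built from Bergman kernels of all local slices transverse to $W$. Repeating this, we arrive at a subvariety dominating $Y$ on which one can take $\eps=0$. This reduction holds on every compact complex manifold.

The model for the construction is Kawamata's subadjunction \cite{Kaw}; Bergman kernels were used for subadjunction in \cite{BP}. Our use of convexity follows Berndtsson and Lempert \cite{BL}.

Section~\ref{sec:prelim} collects the analytic tools. Section~\ref{sec:W} constructs $W$ and its volume forms. Section~\ref{sec:proof} proves the theorem and the corollary.

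\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Volume forms on normal spaces}
Normal compact spaces are assumed connected. \emph{Very general} means outside a countable union of proper analytic subsets. We normalize $dd^c\log|z|^2=[z=0]$ and put $\Ric(e^{-\varphi}|dz|^2)=dd^c\varphi$. We assume $\dim Y>0$ and fix a $(1,1)$-form $\theta$ on $Y$ with smooth local potentials; Theorem~\ref{thm:main} only needs $\theta=0$. Pull-backs of forms and functions are often denoted by the same letter.

Let $V$ be a normal compact space with a Hermitian form $\omega$ and a surjective map to $Y$. An $\R$-line bundle on $V$ is \emph{nef} if for every $\eps>0$ it has a smooth metric of curvature $\ge-\eps\omega$. Our resolutions $\pi:M\to V$ are compositions of blow-ups. So there is an effective divisor $F$ with $-F$ relatively ample, and for a suitable metric its canonical section satisfies
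\begin{equation}\label{eq:F}
|s_F|\le1,\qquad dd^c\log|s_F|^2\ge c\,\omega_M-C\omega,
\end{equation}
where $\omega_M$ is a Hermitian form on $M$.

A \emph{model} of $V$ is a resolution together with an effective $\pi$-exceptional divisor $G$. A \emph{volume form} on it is a measure
\[
\mu=|s_G|^2e^{-u}\,dV_M,\qquad u\text{ quasi-psh}.
\]
It has \emph{loss} $\eps$ if $\Ric\mu+[G]+\theta\ge-\eps\omega$. Equivalently, $u$ is $(\alpha+\eps\omega)$-psh, where $\alpha$ is a smooth form depending only on the model. A measure is \emph{generically finite} if it is locally finite over a dense Zariski open subset of $Y$. By H\"older's inequality, weighted geometric means preserve this property.

We call $V$ \emph{almost positive} if some fixed model carries generically finite volume forms of arbitrarily small loss. We call it \emph{positive} if some model carries one of loss $0$.

For a coherent ideal $\mathfrak a$, let $|\mathfrak a|$ be the norm of a local system of generators; it is well defined up to bounded factors. The multiplier ideal $\cJ(u)$ consists of the germs $h$ with $|h|^2e^{-u}$ integrable. On a compact manifold of dimension $n$ we use the following facts: $\cJ(u)$ is coherent, $mu\le\log|\cJ(mu)|^2+O(1)$, and $\cJ(n\log|\mathfrak a|^2)\subset\mathfrak a$ (Nadel, Demailly, Skoda; see \cite{Dem}). We also use strong openness \cite{GZ2}: $\cJ((1+\delta)u)=\cJ(u)$ for small $\delta>0$. The set $N(\mu)=\{x:s_G\notin\cJ(u)_x\}$, where $\mu$ is not locally finite, is a proper analytic subset of $M$.

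For a prime divisor $E$ over $M$, let $A(E)$ be its log discrepancy over $M$ and $\nu_E$ the generic Lelong number along it. Put
\[
A_\mu(E)=A(E)+\ord_EG-\nu_E(u).
\]
In coordinates at a general point of $E=\{y_0=0\}$ we have
\begin{equation}\label{eq:E}
\mu\ge c\,|y_0|^{2A_\mu(E)-2}|dy|^2.
\end{equation}
In particular $A_\mu(E)>0$ if $\mu$ is generically finite and $E$ dominates $Y$. The next lemma is a standard converse.

\begin{lemma}\label{lem:val}
Let $N$ be an irreducible component of $N(\mu)$ and $m\ge2$. There is a prime divisor $E$ over $M$ whose image contains $N$, with $A_\mu(E)\le A(E)/m$.
\end{lemma}

\begin{proof}
Put $u_m=\frac1m\log|\cJ(mu)|^2$ and $p=m/(m-1)$. Since $e^{m(u_m-u)}$ is locally integrable, H\"older's inequality shows that $(|s_G|^2e^{-u_m})^p$ is not integrable near any point of $N$. On a log resolution of $\cJ(mu)$ and $G$, there is thus a divisor $E$ whose image contains $N$ with $A(E)+p(\ord_EG-\nu_E(u_m))\le0$. Now use $\nu_E(u)\ge\nu_E(u_m)$.
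\end{proof}

\subsection{Bergman kernels}
Fix finitely many open sets $V_a\subset V$ with closed embeddings $z_a:V_a\to B(0,10)\subset\CC^N$, each the restriction of a slightly larger one. Put $V_a(t)=\{|z_a|<t\}$. We arrange that the $V_a(1)$ cover $V$, and that $\theta=dd^c\phi_a$ and $\omega\le C_0\,dd^c|z_a|^2$ on $V_a$. Local functions will be glued in the usual way.

\begin{lemma}\label{lem:glue}
Let $P\to V$ be a holomorphic map from a manifold, and $\beta$ a smooth form on $P$. Let $v_a$ be $\beta$-psh over $V_a(5)$, with $v_a\le v_b+e$ over $V_a(4)\cap V_b(4)$ for a constant $e>0$. Then there is a $(\beta+Ce\,\omega)$-psh function $v$ on $P$ with $v_a-16e\le v\le v_a+e$ over $V_a(4)$. Here $C$ depends only on the charts, and the constant $-\infty$ is allowed.
\end{lemma}

\begin{proof}
Take $v=\max\{v_a-e|z_a|^2:|z_a|<4\}$. A term with $|z_a|>2$ is dominated by a term with $|z_b|<1$.
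\end{proof}

In particular, for a proper analytic subset $Z\subset V$ we may choose $|I_Z|\le1$ globally, with $\log|I_Z|$ a $C\omega$-psh function. We put $|I_\emptyset|=1$.

Let $\mu$ have loss $\eps$, and put $\mu_a=e^{-\phi_a-C_0\eps|z_a|^2}\mu$, so that $\Ric\mu_a+[G]\ge0$. For an open set $\Omega\subset V_a$ and a finite linear combination $\xi$ of evaluations at points of $\Omega$, define
\begin{gather*}
K_a(\Omega,\xi)=\sup\Big\{|\xi(h)|^2:h\in\cO(\Omega),\ \int_\Omega|h|^2d\mu_a\le1\Big\},\\
\kappa_a(\Omega,x)=\log K_a(\Omega,\ev_x)-\phi_a(x).
\end{gather*}
Both increase when $\Omega$ shrinks.

By compactness there is $c_0\in(0,1)$ with the following property. For $x\in V_a(4)\cap V_b(4)$, the set $\{|z_b-z_b(x)|<c_0\}$ lies in $V_a$. On it, $\phi_a-\phi_b=\log|h|^2$ for a holomorphic unit $h$, and $z_a=\Theta\circ z_b$, where $\Theta$ is holomorphic and $c_0^{-1}$-Lipschitz on $B(z_b(x),c_0)$. For $\Omega$ inside this set we get
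\begin{equation}\label{eq:chart}
\kappa_a(\Omega,x)\le\kappa_b(\Omega,x)+C\eps,
\end{equation}
with $C$ independent of $\mu$.

The next lemma is Berndtsson's theorem \cite{Ber} on a normal space. We follow the proof of Guan and Zhou \cite{GZ1}.

\begin{lemma}\label{lem:ber}
Let $T$ be a Stein manifold and $\mathcal U\subset T\times V_a$ a Stein open set with slices $\Omega_t$. Let $\xi_t=\sum c_i\ev_{x_i(t)}$, where $x_i(t)\in\Omega_t$ is holomorphic in $t$. Then $\log K_a(\Omega_t,\xi_t)$ is psh, or identically $-\infty$.
\end{lemma}

\begin{proof}
Since $\mu\ge c|s_G|^2dV_M$, an $L^2$ bound on $h$ bounds $hs_G$ locally, and hence bounds $h$ locally by the maximum principle. Montel's theorem and Fatou's lemma give upper semicontinuity.

For the mean value inequality we may take $T$ to be the unit disc. Let $H\subset V_a$ be a principal hypersurface containing the centre of $\pi$, and let $h\in\cO(\Omega_0)$ have norm $1$. Apply the optimal $L^2$ extension theorem \cite[Theorem 2.2]{GZ1} on the Stein manifold $\mathcal U\setminus(T\times H)$, to $-K_V$ with the semipositive metric $\mu_a$. It gives an extension $(h_t)$ of $h$ such that the mean of $\|h_t\|^2$ over $T$ is at most $1$. The $L^2$ bound and normality make this extension holomorphic on $\mathcal U$. Now average the inequality
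\[
\log|\xi_t(h_t)|^2\le\log K_a(\Omega_t,\xi_t)+\log\|h_t\|^2
\]
over $T$. The left side is subharmonic, and the last term has nonpositive mean by Jensen's inequality.
\end{proof}

All families below are obtained from a Stein space by successively taking sublevel sets of continuous psh functions, so they are Stein.

\section{The minimal critical subvariety}\label{sec:W}

We first locate the subvariety along which the mass escapes. It is essential that it does not move as the loss tends to zero.

\begin{proposition}\label{prop:W}
Suppose that $V$ is almost positive but not positive. Then there are an irreducible analytic subset $W\subsetneq V$ dominating $Y$, and volume forms $\mu_j$ on a fixed model with losses tending to $0$, such that:
\begin{enumerate}
\item for every analytic subset $Z\subsetneq W$ there is $s>0$ such that $|I_Z|^{-2s}\mu_j$ is generically finite for all $j$;
\item for every $\eta>0$ and all large $j$, there is a prime divisor $E$ over $M$, with image $W$ in $V$, such that $0<A_{\mu_j}(E)\le\eta\ord_EI_W$.
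\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the sequence.}
Let $u_\eps$ be the upper envelope of the nonpositive $(\alpha+\eps\omega)$-psh functions. Since $\sup u_\eps=0$, these functions decrease to an $\alpha$-psh function $u_0$ as $\eps\downarrow0$. For $t\ge0$ put
\[
\mu_{t,\eps}=|s_G|^2e^{-tu_0-(1-t)u_\eps}dV_M.
\]
This increases with $t$. For $t\le1$ it has loss $\eps$ and increases as $\eps$ decreases. Let $\mathcal T$ be the interval of those $t$ for which $\mu_{t,\eps}$ is generically finite for all $\eps>0$. By assumption $0\in\mathcal T$ and $1\notin\mathcal T$.

Put $Z_0=\pi(N(|s_G|^2e^{-u_0}dV_M))\subsetneq V$. By the Nullstellensatz and strong openness, $|I_{Z_0}|^{2k}|s_G|^2e^{-(1+\delta)u_0}$ is integrable for some $k,\delta>0$. Hence $|I_{Z_0}|^{2k}\mu_{1+\delta,\eps}$ is finite for all $\eps$. Suppose that $t\in\mathcal T$ and that $|I_{Z_0}|^{-2s}\mu_{t,\eps}$ is generically finite for all $\eps$. Then H\"older's inequality gives $t+\delta s/(s+k)\in\mathcal T$. For fixed $s>0$, this is impossible when $t$ is close enough to $\sup\mathcal T$.

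We can therefore choose a nondecreasing sequence $t_j\in\mathcal T$ and $\eps_j\downarrow0$ such that, with $\mu_j=\mu_{t_j,\eps_j}$, the measure $|I_{Z_0}|^{-2/j}\mu_j$ is not generically finite. The $\mu_j$ are generically finite and increase with $j$.

\textbf{Step 2: the choice of $W$.}
Call an analytic subset $Z\subsetneq V$ \emph{critical} if, for every $s>0$, some $|I_Z|^{-2s}\mu_j$ is not generically finite. The set $Z_0$ is critical. Let $W$ be a minimal critical set. A set which does not dominate $Y$ is not critical. By the Cauchy--Schwarz inequality, neither is a union of two non-critical sets. So $W$ is irreducible and dominates $Y$, and (1) holds by minimality.

\textbf{Step 3: the general point of $W$.}
Fix $s>0$ and put $\tilde\mu_j=|I_W|^{-2s}\mu_j$. We claim that $W\subset\pi(N(\tilde\mu_j))$ for large $j$. By \L ojasiewicz's inequality, $\operatorname{dist}(\cdot,W)\le C|I_W|^\ell$ in the charts for some $\ell>0$. It is enough to prove the claim for $s\le\ell$.

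Let $\cJ_j\subset\cO_V$ be the ideal of germs which are square integrable for $\tilde\mu_j$. It is the direct image of an ideal of the form $(\cJ(u):s_G)$, hence coherent, and it decreases with $j$. If the claim fails, no $\cJ_j$ vanishes identically on $W$. We assume this and seek a contradiction.

The $\tilde\mu_j$ have a common loss. Using their kernels, put
\[
b_a(x,r)=\kappa_a(\{|z_a-z_a(x)|<r\},x),\qquad x\in V_a(5),\quad 0<r<2.
\]
By Lemma~\ref{lem:ber} this is convex in $\log r$. Let $x'\in\pi^{-1}(x)$, $n=\dim V$ and $m=\operatorname{mult}_{x'}G$. Looking at the homogeneous part of degree $m$ of $hs_G$ gives
\[
|h(x)|^2\le Cr^{-2n-2m}\int_{B(x',r)}|hs_G|^2dV_M.
\]
So $b_a(x,r)\le-C_1\log r+O(1)$ as $r\to0$, with $C_1$ independent of $j$ and $x$. Convexity yields $b_a(x,r)\le b_a(x,1)-C_1\log r$ for $r\le1$. By \eqref{eq:chart},
\[
b_a(x,1)\le b_b(x,c_0)+C\le b_b(x,1)+C'
\]
on $V_a(4)\cap V_b(4)$, uniformly in $j$.

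Let $W'\to W$ be a resolution, $d=\dim W$ and $\mathfrak a_j=\cJ_j\cO_{W'}$. Lemmas~\ref{lem:ber} and~\ref{lem:glue} turn the $b_a(\cdot,1)$ into $C\omega$-psh functions $v_j$ on $W'$, with $C$ independent of $j$. By Cartan's Theorem A, $v_j\not\equiv-\infty$. A bounded family of sections of $\cJ_j$ can be written locally in terms of generators with bounded coefficients, by the open mapping theorem. So $v_j\le\log|\mathfrak a_j|^2+O(1)$.

Normalize $\sup v_j=0$, and let $v$ be a quasi-psh $L^1$ limit of a subsequence. Fix $i$. On a log resolution of $\mathfrak a_i$, take $|\mathfrak a_i|$ to be a smooth norm of the defining section. The functions $v_j-\log|\mathfrak a_i|^2$, $j\ge i$, are then uniformly quasi-psh and bounded in $L^1$, hence uniformly bounded above. Thus $v\le\log|\mathfrak a_i|^2+O(1)$, and Skoda's theorem gives
\[
\cJ(d\cdot v)\subset\mathfrak a_i\qquad\text{for every }i.
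\]

Let $Z\subsetneq W$ be the image of the zero set of $\cJ(d\cdot v)$. There is $k\ge1$, independent of $j$, with $|I_Z|^k\le C_j|\cJ_j|$ on $W$. Local generators are Lipschitz, so
\[
|I_Z|^k\le C_j(|\cJ_j|+|I_W|^\ell)\quad\text{on }V.
\]
Hence $|I_Z|^{2k}|I_W|^{-2s}\mu_j\le C_j(|\cJ_j|^2\tilde\mu_j+\mu_j)$ is generically finite for all $j$. By (1), so is $|I_Z|^{-2s'}\mu_j$ for some $s'>0$. By H\"older's inequality, $|I_W|^{-2ss'/(s'+k)}\mu_j$ is generically finite for all $j$. This contradicts the fact that $W$ is critical, and proves the claim.

\textbf{Step 4: proof of (2).}
Take $s=\eta/2$ and $j$ as in Step 3, and write $\mu_j=|s_G|^2e^{-u}dV_M$. By strong openness, $e^{-\delta u}\mu_j$ is generically finite for some $\delta>0$. So every $E$ dominating $Y$ satisfies
\[
A_{\mu_j}(E)>\delta\nu_E(u)\ge\delta\big(A(E)-A_{\mu_j}(E)\big).
\]
Apply Lemma~\ref{lem:val} to $\tilde\mu_j$ with $m\ge2(1+\delta)/\delta$. It gives a divisor $E$ whose image in $V$ contains $W$, with
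\[
A_{\mu_j}(E)-s\ord_EI_W\le A(E)/m\le\tfrac12A_{\mu_j}(E).
\]
This is the required inequality. It forces $\ord_EI_W>0$, so the image of $E$ is exactly $W$.
\end{proof}

We now transfer the volume forms to $W$. There is no projection from $V$ to $W$, so we use all local projections at once.

\begin{proposition}\label{prop:adj}
In the situation of Proposition~\ref{prop:W}, the normalization $W^\nu$ is almost positive.
\end{proposition}

\begin{proof}
Let $d=\dim W$ and $Z=W_{\rm sing}$. Let $W'\to W^\nu$ be a resolution which is an isomorphism over the smooth locus. Choose $F$ as in \eqref{eq:F}, with support equal to the exceptional locus. Write $\sigma:W'\to W$, and regard $W^\circ=W\setminus Z$ as an open subset of $W'$. Norms of $d$-forms are taken with respect to a smooth volume form $dV_{W'}$.

Fix a small $\eta>0$. Choose $\mu=\mu_j$ of loss $\eta$, and $E$ as in Proposition~\ref{prop:W}(2). The constants $c,C,L$ below do not depend on $\eta$ or $\mu$, while $C_\mu$ may.

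\textbf{Step 1: kernels of slices.}
Identify $V_a$ with its image in $\CC^N$. A \emph{test} is a pair $(r,g)$, where $0<r\le1$ and $g:B(0,r)\subset\CC^N\to\CC^d$ is holomorphic with $g(0)=0$ and $|g|\le1$. For $w\in W\cap V_a(5)$ put
\begin{gather*}
\Omega(w,\delta)=\{x\in V_a:|x-w|<r,\ |g(x-w)|<\delta\},\\
k_a(w;r,g)=\inf_{\delta>0}\big\{\kappa_a(\Omega(w,\delta),w)+2d\log\delta\big\}.
\end{gather*}
By Lemma~\ref{lem:ber} and Kiselman's minimum principle \cite{Kis}, $k_a(\cdot\,;r,g)$ pulls back to a $\theta$-psh function on $\sigma^{-1}(V_a(5))$, possibly $-\infty$ on some components.

Let $\gamma_g$ be the pull-back to $W'$ of the constant form $dg_1(0)\wedge\dots\wedge dg_d(0)$, and put $\lambda_g=r^{d+1}|\gamma_g|$. Cauchy's estimate gives $\lambda_g\le Cr$. In Steps 2 and 3 we prove that there are $L$ and a multiple $G'$ of $F$, both independent of $\eta$ and $\mu$, such that for all tests
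\begin{equation}\label{eq:upper}
k_a(\cdot\,;r,g)\le\log|\gamma_g|^2-\log|s_{G'}|^2-L\eta\log(\lambda_g|I_Z|)+C_\mu
\end{equation}
on $W^\circ\cap V_a(5)\cap\{\gamma_g\ne0\}$. The left side is quasi-psh and the right side is continuous, so it suffices to prove this almost everywhere. By compactness we may work near one point $w_0\in W\cap\overline{V_a(5)}$.

\textbf{Step 2: a trace estimate.}
Choose orthonormal coordinates such that every coordinate projection $p:\CC^N\to\CC^d$ is finite on the germ $(W,w_0)$. For each $p$, take a small Stein neighbourhood $U\subset V_a$ of $w_0$ and a ball $B\supset p(U)$, centred at $p(w_0)$ and of diameter $<1$, such that $p:W\cap U\to B$ is proper. Let $q$ be a system of generators of the ideal of $W$ in $\CC^N$, with $|q|<1$ on $U$.

Let $\gamma$ run through a finite set of generators of $\sigma_*K_{W'}$ near $\overline U$. Their common zeros lie in the support of $F$. So $\max_\gamma|\gamma|\ge c|s_{G'}|$ for a fixed multiple $G'$ of $F$. For general $t\in B$ put
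\[
\xi_t=\sum_{x\in W\cap U,\ p(x)=t}\frac{\gamma}{dp}(x)\,\ev_x,\qquad dp=dp_1\wedge\dots\wedge dp_d.
\]
For $h\in\cO(U)$, the form $\xi_t(h)\,dt$ is the trace of $h\gamma$. It is holomorphic on $B$, with local $L^2$ norm controlled by the supremum of $|h|$ on a compact subset of $U$. Hence $K_a(U,\xi_t)\le C_\mu$ for $t\in\frac12B$.

Let $\ell_1,\dots,\ell_d$ be orthonormal linear forms on $\CC^d$, and let $\rho_0,\dots,\rho_d\in(0,1)$. For $\tau\in\R$ put
\[
U_\tau=\{x\in U:\ |q(x)|<\rho_0^\tau,\ \ |\ell_i(p(x)-t)|<\rho_i^\tau\ \ (1\le i\le d)\}.
\]
We claim that for almost every $t\in\frac12B$, and all such choices,
\begin{equation}\label{eq:trace}
K_a(U_1,\xi_t)\le C_\mu(\rho_0^\eta\rho_1\cdots\rho_d)^{-2}.
\end{equation}

For almost every $t$, the map $p|_W$ is \'etale at each point $x$ occurring in $\xi_t$, and $x$ is the image of a point of $E$ where \eqref{eq:E} holds and $E\to W$ is a submersion. At that point take coordinates with $E=\{y_0=0\}$ and $y_i=\ell_i(p-t)$ for $1\le i\le d$. Put $e=\ord_EI_W$. For large $\tau$, the polydisc with radii $c'\rho_0^{\tau/e},\rho_1^\tau,\dots,\rho_d^\tau,c',\dots,c'$ maps into $U_\tau$, where $c'>0$ is independent of $\tau$. The mean value inequality on this polydisc, \eqref{eq:E} and $0<A_\mu(E)\le\eta e$ give
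\[
\log K_a(U_\tau,\xi_t)\le-2\tau\log(\rho_0^\eta\rho_1\cdots\rho_d)+O(1)\qquad(\tau\to+\infty).
\]
The left side is convex in $\tau$ by Lemma~\ref{lem:ber}, so its slope never exceeds that of the right side. Since $U_0=U$, this proves \eqref{eq:trace}.

\textbf{Step 3: proof of \eqref{eq:upper}.}
Take $w\in W^\circ$ near $w_0$, outside the null sets arising in Step 2, and a test with $\gamma_g(w)\ne0$. Put $\lambda=\lambda_g(w)|I_Z|(w)$, so that $r\ge c\lambda$ and $|I_Z|(w)\ge c\lambda$. Choose $p$ with $|dp(w)|$ maximal, and put $t=p(w)$. Then $T_wW$ is a graph of bounded slope over $\CC^d$.

By \L ojasiewicz's inequality, some $(N-d)$-minor of $dq(w)$ has modulus at least $c\lambda^C$. Apply the implicit function theorem to the corresponding equations. It gives a radius $R=c\lambda^{C}\le r/2$ and a holomorphic section $\zeta:B(t,R)\to W$ of $p$ such that
\begin{equation}\label{eq:graph}
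\zeta(t)=w,\qquad|\zeta'|\le C,\qquad|x-\zeta(p(x))|\le|q(x)|/R\ \text{ on }B(w,R).
\end{equation}

The matrix $D=dg(0)\circ\zeta'(t)$ has determinant $(\gamma_g/dp)(w)$ and norm at most $C/r$. So its singular values $\varsigma_i$ are at least $c\lambda$. Choose the $\ell_i$ so that $|Dv|^2=\sum\varsigma_i^2|\ell_i(v)|^2$, and set
\[
\delta=c_1\lambda^2R^2,\qquad\rho_0=\delta^2,\qquad\rho_i=\frac{\delta}{2d\,\varsigma_i},
\]
with $c_1$ a small constant. For $x\in U_1\cap B(w,R)$ we have $|p(x)-t|\le C\delta/\lambda$ and $|D(p(x)-t)|\le\delta/2$. By \eqref{eq:graph} and Cauchy's estimates,
\[
|x-w-\zeta'(t)(p(x)-t)|\le\frac{C\delta^2}{\lambda^2R},\qquad
|g(x-w)|\le\frac\delta2+\frac{C\delta^2}{\lambda^2R^2}.
\]
Thus, if $c_1$ is small enough,
\[
U_1\cap B(w,R)\subset\Omega(w,\delta)\cap B(w,R/2).
\]
In particular $U_1\cap B(w,R)$ is open and closed in $U_1$. By \eqref{eq:graph}, $w$ is its only point occurring in $\xi_t$.

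Restrict $h\in\cO(\Omega(w,\delta))$ to this set, extend it by zero to $U_1$, and apply \eqref{eq:trace}. We get
\[
\Big|\frac{\gamma}{dp}(w)\Big|^2K_a(\Omega(w,\delta),\ev_w)\le C_\mu\,\delta^{-4\eta}\,\delta^{-2d}\Big|\frac{\gamma_g}{dp}(w)\Big|^2.
\]
Choose $\gamma$ with $|\gamma(w)|\ge c|s_{G'}(w)|$. As $\delta$ is a fixed multiple of a fixed power of $\lambda$, this gives \eqref{eq:upper}.

\textbf{Step 4: the volume form.}
On $W^\circ\cap V_a(5)$, let $\psi_a$ be the upper semicontinuous regularization of
\[
w\longmapsto\sup_{(r,g):\ \gamma_g(w)\ne0}\big\{k_a(w;r,g)-\log|\gamma_g(w)|^2+L\eta\log\lambda_g(w)\big\}.
\]
Off the zeros of $\gamma_g$ we have $dd^c\log|\gamma_g|^2=\Ric dV_{W'}$. So each term is $\beta$-psh there, where $\beta=\Ric dV_{W'}+\theta+C\eta\,\omega_{W'}$. By \eqref{eq:upper}, the terms are locally uniformly bounded above on $W^\circ$. They therefore extend across the zeros of $\gamma_g$, and $\psi_a$ is $\beta$-psh. Step 5 shows that it is finite almost everywhere.

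Let $w\in W^\circ\cap V_a(4)\cap V_b(4)$. A test $(r,g)$ in the chart $a$ gives the test
\[
r'=c_0r,\qquad g'(y)=g\big(\Theta(z_b(w)+y)-z_a(w)\big)
\]
in the chart $b$. Its domains at $w$ lie in those of $(r,g)$, and $\gamma_{g'}(w)=\gamma_g(w)$. By \eqref{eq:chart}, $\psi_a\le\psi_b+C\eta$. Note that $C_\mu$ does not enter here. Lemma~\ref{lem:glue} glues the $\psi_a$ into a $(\beta+C\eta\,\omega)$-psh function $\psi$ on $W^\circ$.

Put $\mu'=|s_{G'}|^2e^{-u'}dV_{W'}$, where
\[
u'=(1-\eta)\psi+\log|s_{G'}|^2+L\eta\log|I_Z|+C_2\eta\log|s_F|^2.
\]
For a large constant $C_2$, \eqref{eq:F} gives $\Ric\mu'+\theta\ge-C\eta\,\omega_{W^\nu}$ on $W^\circ$. By \eqref{eq:upper}, $u'$ is bounded above, so it extends to $W'$ with the same lower bound on $dd^cu'$. Thus $\mu'$ is a volume form of loss $C\eta$ on the fixed model $(W',G')$.

\textbf{Step 5: generic finiteness.}
Let $s$ be given by Proposition~\ref{prop:W}(1) for $Z=W_{\rm sing}$; it does not depend on $\eta$. Let $w_0\in W\cap V_a(1)$ lie over a general point of $Y$, so that $|I_Z|^{-2s}\mu$ is finite on a neighbourhood $U$ of $w_0$. For each projection $p$ as in Step 2, let $H_p$ be the Hardy--Littlewood maximal function of $p_*(|I_Z|^{-2s}\mu|_U)$. It is in weak $L^1$, so $H_p^{1-\eta}$ is locally integrable.

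For $w\in W^\circ$ near $w_0$, choose $p$ with $|dp(w)|$ maximal. Then $|dp(w)|\ge c|I_Z|(w)^C$. Use the test $g=p$, $r=C_\mu^{-1}|I_Z|(w)$. For large $C_\mu$, the set $V_a\cap B(w,r)$ lies in $U$, and $|I_Z|\le C|I_Z|(w)$ on it. Testing the kernel on constants gives
\[
e^{-k_a(w;r,p)}\le C\sup_{\delta>0}\delta^{-2d}\mu(\Omega(w,\delta))\le C|I_Z|(w)^{2s}H_p(p(w)).
\]
Since $|s_F|\ge c|I_Z|^C$, it follows that near $\sigma^{-1}(w_0)$
\[
\mu'\le C_\mu|I_Z|^{2s(1-\eta)-C\eta}\sum_p(H_p\circ p)^{1-\eta}|dp|^2dV_{W'}.
\]
For small $\eta$ the exponent of $|I_Z|$ is positive. Each $p$ is finite on $W$ near $w_0$, so the right side is integrable by a change of variables. Letting $\eta\to0$ proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove a more general statement. Theorem~\ref{thm:main} is the case where $\theta=0$ and the $T_\eps$ are smooth. We write $A_{X,\Delta}$ for the log discrepancy of the pair.

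\begin{theorem}\label{thm:general}
Let $f:X\to Y$ be a surjective holomorphic map of normal compact complex spaces, and let $\Delta\ge0$ with $K_X+\Delta$ $\R$-Cartier. Let $M$ be a resolution of $X$. Suppose that for every $\eps>0$ the pull-back of $-(K_X+\Delta)$ to $M$ has a singular metric whose curvature $T_\eps$ satisfies
\[
T_\eps+\theta\ge-\eps\omega_M,\qquad\nu_E(T_\eps)\le A_{X,\Delta}(E)
\]
for every prime divisor $E$ over $X$ dominating $Y$. Then:
\begin{enumerate}
\item there is a projective morphism $V\to X$ from a normal compact space which dominates $Y$ and is positive;
\item if {\rm(K)} holds, $-K_{Y_{\rm reg}}$ has a singular metric of curvature $\ge-\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Proof of (1).}
By \cite[Theorem 1.16]{Fuj}, there is a projective modification $X_1\to X$ such that $X_1$ has canonical singularities and $K_{X_1}$ is relatively ample. Write the pull-back of $K_X+\Delta$ as $K_{X_1}+\Delta_1$. Then $-\Delta_1$ is relatively ample, so $\Delta_1\ge0$ by the negativity lemma.

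The hypothesis is preserved on higher models, so we may assume that there is a resolution $\pi:M\to X_1$. Write $K_M=\pi^*K_{X_1}+P$, with $P\ge0$ exceptional, and put $G=\lceil P\rceil$. The given metric, and a smooth metric on $K_{X_1}$, define measures $m_\eps$ and $m'$ on $M$ with
\[
\Ric m_\eps=[\pi^*\Delta_1]-[P]+T_\eps,\qquad\Ric m'+[P]\ge-C\omega_{X_1}.
\]
By \eqref{eq:F}, $\mu=m_\eps^{1-\delta}(m')^\delta|s_F|^{-2C\eps}$ is a volume form of loss $O(\delta+\eps)$ on $(M,G)$, if $C$ is large. For $E$ dominating $Y$,
\[
A_\mu(E)\ge\delta A(E)-C\eps\ord_EF\ge(\delta-C'\eps)A(E).
\]
Take $\eps=\delta/(2C')$. Then $\mu$ is generically finite by Lemma~\ref{lem:val}. So $X_1$ is almost positive.

If $X_1$ is not positive, Propositions~\ref{prop:W} and~\ref{prop:adj} give an almost positive space of smaller dimension, finite over $X_1$ and dominating $Y$. After finitely many such steps we reach a positive space.

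\textbf{Proof of (2).}
Let $\mu$ be a generically finite volume form of loss $0$ on a model $(M,G)$ of $V$. Let $V\xrightarrow{g}S\xrightarrow{\tau}Y$ be the Stein factorization. Let $S^\circ\subset S_{\rm reg}$ be the open set of points over which $\mu$ is locally finite and whose image has a neighbourhood as in (K). Its complement is closed and locally pluripolar.

Let $U\subset S^\circ$ be a small ball, with $\theta=dd^c\phi$ on $U$. Since $M\to X$ is projective, $M_U$ is the image of a K\"ahler space under a proper map. By flattening \cite{Hir}, after shrinking $U$, some smooth modification $\widetilde M\to M_U$ is the image of a K\"ahler space under a proper flat map. By Varouchas' theorem \cite{Var}, $\widetilde M$ is K\"ahler.

We use positivity of direct images in the following form \cite{DWZZ}, \cite[Section 2]{Wang}, which rests on \cite{Cao}. If $\tilde g:\widetilde M\to U$ is a proper surjective map from a K\"ahler manifold and $(L,h)$ is a line bundle with a semipositive singular metric, then the $L^2$ metric on $\tilde g_*(K_{\widetilde M/U}\otimes L\otimes\cJ(h))$ is semipositive.

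Let $\widetilde G$ be the sum of $K_{\widetilde M/M}$ and the pull-back of $G$. Take $L=-K_{\widetilde M}+\widetilde G$, with the metric defined by $e^{-\phi}\mu$. Since $\widetilde G$ is exceptional over the normal space $V$ and $\mu$ is locally finite, the direct image is $K_U^{-1}$. Its $L^2$ metric is $e^{-\phi}g_*\mu$. Therefore
\begin{equation}\label{eq:base}
\Ric(g_*\mu)+\theta\ge0\quad\text{on }S^\circ.
\end{equation}

Every point of $S_{\rm reg}$ outside an analytic subset of codimension at least two is the image of a smooth point of $V$ at which $g=(z_1^e,z_2,\dots,z_m)$ in suitable coordinates, with $e\ge1$. This is clear at a general point of $S$. At a general point of a prime divisor of $S$, use a prime divisor of $V$ mapping onto it. Near such a point of $V$ we have $\mu\ge c|dz|^2$, so the density of $g_*\mu$ is at least $c|t_1|^{2/e-2}\ge c$. The local weights of $g_*\mu$ are thus bounded above there. They extend across the closed pluripolar set, and then across codimension two. So \eqref{eq:base} holds on $S_{\rm reg}$.

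Finally, let $y$ be local coordinates on $Y_{\rm reg}$, and write $g_*\mu=e^{-\varphi}|\tau^*dy|^2$. The function $\varphi$ is a local weight of $g_*\mu$ plus the logarithm of the squared modulus of a Jacobian. So it is $\theta$-psh on the smooth locus, and it extends to the singular points by normality. The functions $y\mapsto\max_{\tau^{-1}(y)}\varphi$ are $\theta$-psh and transform as the weights of a metric on $-K_{Y_{\rm reg}}$.
\end{proof}

It remains to verify (K) in the two cases of Corollary~\ref{cor}. The first argument is known; see Rao and Tsai \cite{RT}. The second uses a method of Chiose \cite{Chi2}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $M$ be a resolution of $X$, the given one in case (2). It suffices to prove (K) for the Stein factorization $g:M\to S$ of $M\to Y$. Let $d$ be the relative dimension. Let $S^\circ\subset S_{\rm reg}$ be a dense Zariski open set over which $g$ is smooth and $R^2g_*\cO_M$ is locally free and compatible with base change. For a ball $B\subset S^\circ$ we have $H^2(M_B,\cO)=H^0(B,R^2g_*\cO_M)$.

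\textbf{Case (1).}
Let $B$ be a ball in which the Moishezon locus is non-meagre. There is one class in $H^2(M_B,\mathbb Z)$ which is the Chern class of a big line bundle on $M_s$ for a non-meagre set of $s$. Its image in $H^2(M_B,\cO)$ vanishes, so it equals $c_1(L)$ for a line bundle $L$. Bigness is numerical on Moishezon manifolds, so $L_s$ is big for these $s$. Hence for some $k$ the analytic set
\[
\{s\in B:h^0(M_s,mkL_s)\ge m^d\text{ for all }m\ge1\}
\]
is non-meagre, and so equals $B$. All fibres over $B$ are therefore Moishezon. By connectedness, the argument applies to every ball in $S^\circ$.

On a very general fibre, all sections of all multiples of $L$ extend to $M_B$. They define a meromorphic map $M_B\dashrightarrow B\times\mathbb P^N$ which is generically finite onto its image. Flattening shows that, over a smaller ball, $M$ is dominated by a space projective over that ball. This gives (K).

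\textbf{Case (2).}
We may assume $d\ge2$. Let $S_K\subset S^\circ$ be the nonempty open set of K\"ahler fibres. Locally over $S_K$, the $\partial\bar\partial$-lemma gives a smooth $(1,0)$-form $\xi$ such that $\omega_0=\omega-\bar\partial\xi-\partial\bar\xi$ is closed on each fibre. Its class $a(s)\in H^{1,1}(M_s,\R)$ pairs with closed currents of bidimension $(1,1)$ as $\omega$ does. So $a(s)$ is independent of $\xi$. It is a K\"ahler class, since the dual of the K\"ahler cone is generated by closed positive currents \cite{DP}. Put $v(s)=a(s)^d$.

We first show that $-\log v$ is psh. Restrict to a small disc with coordinate $t$. The $(2,1)$-form $\partial\omega_0$ is closed and vanishes on the fibres, so it equals $d\beta$. Adding a closed form to $\beta$, we arrange that $\omega_0=\beta+\bar\beta$. Let $b(t)$ be the class of $\beta$ on the fibre, so that $a=b+\bar b$. The Gauss--Manin derivatives of $b$ are contractions of $\partial\omega_0$. Hence $\chi=\partial_tb$ has type $(1,1)$ and $\varphi=\partial_{\bar t}b$ has type $(2,0)$. We have
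\[
\partial_ta=\chi+\bar\varphi,\qquad\partial_t\partial_{\bar t}a=2\operatorname{Re}\partial_t\varphi,\qquad
\partial_t\varphi\cdot a^{d-1}=-(d-1)\varphi\bar\varphi\,a^{d-2},
\]
the last by differentiating $\varphi\,a^{d-1}=0$. Writing $\chi=ca+\chi_0$ with $\chi_0$ primitive, we obtain
\[
\partial_t\partial_{\bar t}\log v=-d|c|^2+\frac{d(d-1)}{v}(\chi_0\bar\chi_0-\varphi\bar\varphi)\,a^{d-2}.
\]
By the Hodge--Riemann relations this is $\le0$, with equality only if $\partial_ta=0$.

Next, let $\gamma$ be a Gauduchon metric on $M_s$, $s\in S_K$. By Yau's theorem there is a K\"ahler form $\omega_1\in a(s)$ with $\omega_1^d$ proportional to $\omega\wedge\gamma^{d-1}$. The inequality $\operatorname{tr}_\gamma\omega_1\cdot\operatorname{tr}_{\omega_1}\omega\ge\operatorname{tr}_\gamma\omega$ and Cauchy--Schwarz give
\[
\int\omega_1\wedge\gamma^{d-1}\cdot\int\omega\wedge\omega_1^{d-1}\ge\frac vd\int\omega\wedge\gamma^{d-1}.
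\]
The second integral equals $v$. Since $\gamma$ is arbitrary, Lamari's duality lemma \cite{Lam} gives a current $T_s\in a(s)$ with $T_s\ge\omega/d$. Regularize it to a current $\ge\omega/(2d)$ with analytic singularities. The mixed masses of this current and $\omega_1$ off the poles are at most $v$. Thus
\[
\int_{M_s}\omega^d\le Cv(s),\qquad\int_{M_s}\omega_1\wedge\omega^{d-1}\le Cv(s).
\]
Volumes of compact analytic subsets of $M$ are bounded below, so the first inequality bounds $v$ below by a positive constant.

Suppose that $s_k\in S_K$ tends to $s\in S^\circ$ with $v(s_k)$ bounded. Pairing with a smooth family of Gauduchon metrics and using the second inequality, we see that the $T_{s_k}$ have bounded mass. A limit is a K\"ahler current on $M_s$, so $M_s$ is in Fujiki's class \cite{DP}. A pluriclosed manifold in Fujiki's class is K\"ahler \cite{Chi1}, so $s\in S_K$.

Therefore $-\log v$, extended by $-\infty$, is psh on $S^\circ$ and bounded above. It extends to the normal compact space $S$, so it is constant. Hence $S_K=S^\circ$ and $a$ is flat. Over a ball $B$, the class $a\in H^2(M_B,\R)$ has zero image in $H^2(M_B,\cO)$, so it contains a closed real $(1,1)$-form. Adding a $dd^c$-exact form makes this form positive on a given fibre. Adding a large multiple of a K\"ahler form on $B$ makes it K\"ahler near that fibre. This gives (K).
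\end{proof}

The last example, which is the construction of Calabi, Gray and Fei \cite{Fei}, shows that (K) has to concern neighbourhoods of fibres.

\begin{example}\label{ex}
Let $\mathcal Z\to\mathbb P^1$ be the twistor family of a K3 surface. Its relative canonical bundle is the pull-back of $\cO(-2)$. Let $Y$ be a curve of genus $g\ge2$ and $h:Y\to\mathbb P^1$ a map of degree at least $g$. Put $X=\mathcal Z\times_{\mathbb P^1}Y$. Then $-K_X$ is the pull-back of the ample bundle $-K_Y+h^*\cO(2)$, so it is nef. Every fibre of $X\to Y$ is a K\"ahler manifold, and a dense set of fibres is projective. Nevertheless $-K_Y$ is not pseudo-effective. In particular, ``non-meagre'' cannot be replaced by ``dense'' in Corollary~\ref{cor}(1), and the pluriclosed metric cannot be omitted in Corollary~\ref{cor}(2).
\end{example}

\end{document}
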